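\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,tikz}
\usetikzlibrary{decorations.markings}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\Sp}{\mathcal S}
\newcommand{\LL}{\mathbf{LL}}

\title[Numerical invariants of cubic families]{Bifurcations of cubic vector fields in the plane: a numerical invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Generic three-parameter families of smooth planar vector fields can be structurally unstable.
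We prove that this happens already for polynomial vector fields of degree three, and in every higher degree.

Namely, we construct an open set of three-parameter families of cubic vector fields whose weak topological classification has a numerical invariant that takes all positive values.
The invariant survives when parameters are added, so the family of all cubic vector fields has a continuum of pairwise non-equivalent germs.

The invariant comes from saddle connections that make arbitrarily many turns.
Three is the least degree in which such connections exist.
\end{abstract}
\maketitle

\section{Introduction}
The phase portrait of a generic vector field on the two-sphere does not change under small perturbations.
V.~Arnold~\cite[Sec.~I.3.2.8]{AAIS} conjectured that generic finite-parameter families have a similar property, if they are compared up to the weak topological equivalence.

This is not so.
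Yu.~Ilyashenko, Yu.~Kudryashov and I.~Schurov~\cite{IKS} found a numerical invariant of generic \(3\)-parameter unfoldings of the polycycle ``tears of the heart''.
Two more examples, ``ears'' and ``glasses'', appeared in~\cite{GKS}; see~\cite{GK22,IMS} for further numerical and functional invariants.
All these results deal with smooth vector fields, which can be glued from local pieces.
Approximating such examples by polynomials gives no control over the degree.

For polynomial vector fields of a given low degree, one could hope for a simpler picture.
W.~Coppel~\cite{Cop} suggested describing the phase portraits of quadratic systems by algebraic inequalities on the coefficients.
By~\cite{DF}, the bifurcation sets need not be algebraic, or even analytic.
This leaves two topological questions.
Is a generic family of vector fields of degree~\(n\) weakly structurally stable?
Can one split the space of coefficients into countably many parts so that the bifurcation is the same at all points of each part?

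The goal of this paper is to answer both questions in the negative for \(n=3\), and then for all \(n\geq 3\).
As far as we know, the answers for cubic vector fields were not known.
We do not settle the case \(n=2\), but we show that the mechanism behind all the invariants listed above is absent there, see Proposition~\ref{prop:quadratic}.

As in~\cite{IKS}, our invariant is the relative density of two sequences of saddle connections.
The idea of synchronizing two such sequences by means of an additional connection is due to~\cite{GKS}.
Two difficulties are specific to cubic vector fields.
First, we need a suitable polycycle that can be realized with nine singular points and twenty coefficients.
We use a polycycle different from the three named above, and obtain it by folding a limit cycle of a Li\'enard system along a double tangent.
Second, the proofs in~\cite{IKS,GKS} assume that the equivalence respects continuous families of separatrices.
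In the smooth case, this can be forced by adding tags to the phase portrait~\cite[Sec.~2.2]{GK22}.
We have no room for tags, so we recognize the relevant separatrices from the phase portrait itself.

\section{Preliminaries}\label{sec:prelim}
Denote by \(\PP_n\) the space of polynomial vector fields on \(\R^2\) of degree at most~\(n\).
By a saddle we always mean a hyperbolic saddle.
If its eigenvalues are \(\nu_-<0<\nu_+\), then its \emph{characteristic number} is \(|\nu_-|/\nu_+\).

\begin{definition}
A vector field \(v\in\PP_n\) is \emph{regular}, if all its singular points are non-degenerate, and its homogeneous part of degree \(n\) vanishes only at the origin.
\end{definition}
Regular vector fields form an open set.
A small perturbation of such a field in \(\PP_n\) creates no new singular points.

\begin{definition}
A \emph{\(k\)-parameter family} \(V=\{v_\alpha\}\) of degree \(n\) is a \(C^\infty\) map from the closed unit ball of \(\R^k\) to \(\PP_n\).
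We equip the space of families with the \(C^1\) topology.
A \emph{local family} is a germ of a \(C^\infty\) map \((\R^k,0)\to(\PP_n,v_0)\).
\end{definition}

\begin{definition}
Two vector fields are \emph{equivalent}, if some homeomorphism of \(\R^2\) takes the oriented orbits of one of them to those of the other.
Two families \(V,\tilde V\) are \emph{weakly equivalent}, if there is a homeomorphism \(h\) of their bases such that \(v_\alpha\) is equivalent to \(\tilde v_{h(\alpha)}\) for all~\(\alpha\).
For local families, \(h\) is a germ with \(h(0)=0\).
A family is \emph{weakly structurally stable}, if it is weakly equivalent to all nearby families.
\end{definition}
\begin{remark}
The homeomorphisms of the plane may depend on \(\alpha\) in an arbitrary way.
So our invariant is also an invariant of the stronger equivalences used in~\cite{IKS,GKS}, and of equivalence on the Poincar\'e disc.
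\end{remark}

We shall use two standard facts of the Poincar\'e--Bendixson theory.
\begin{itemize}
\item[(F1)] The successive intersections of an orbit with a cross-section are monotone along it.
A Jordan curve made of saddles and saddle connections, and oriented by the flow, meets each cross-section at most once.
It meets no closed curve without contact.
\item[(F2)] Suppose that an orbit has two distinct successive intersections with a cross-section.
The arc and the segment between them form a Jordan curve, and the orbit crosses closed curves without contact that are arbitrarily close to this curve.
\end{itemize}

\begin{definition}
A separatrix is \emph{trapped}, if on its way from the saddle it crosses a closed curve without contact and enters a component of the complement that contains no saddles.
A \emph{bigon} is a Jordan curve formed by two distinct saddles and two connections between them, one in each direction.
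\end{definition}
A trapped separatrix is not a saddle connection.
It remains trapped under small perturbations that create no new saddles.
An equivalence of regular vector fields takes saddles to saddles and bigons to bigons.

\section{Main Theorem}
\subsection{Existence theorem}
We begin with a statement that does not refer to a particular polycycle.
\begin{theorem}\label{thm:exist}
For each \(n\geq 3\), there exist a smooth submanifold \(\LL_n\subset\PP_n\) of codimension~\(3\) and a surjective submersion \(\varphi\colon\LL_n\to(0,\infty)\) with the following properties.
\begin{itemize}
\item Let \(V,\tilde V\) be local families with any number \(k\geq3\) of parameters, transverse to \(\LL_n\) at \(v_0,\tilde v_0\in\LL_n\).
If they are weakly equivalent, then \(\varphi(v_0)=\varphi(\tilde v_0)\).
\item \(\LL_n\) is closed in some open set \(\UU_n\supset\LL_n\), and no field in \(\UU_n\setminus\LL_n\) is equivalent to a field in \(\LL_n\).
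\end{itemize}
\end{theorem}
In Section~\ref{sec:cor} we deduce the answers to the two questions of the Introduction.

\subsection{The polycycle ``loop and lune''}
\begin{definition}\label{def:LL}
A vector field has a \emph{loop and lune}, if it has exactly four saddles \(L,M,I,J\), and the following holds, see Figure~\ref{fig}.
\begin{itemize}
\item[(a)] There are a separatrix loop \(l\) of \(L\), a connection \(a\) from \(L\) to \(M\), and a connection \(b\) from \(M\) to~\(L\).
The loop and the bigon formed by \(a\) and \(b\) (the \emph{lune}) bound disjoint open discs.
The other two separatrices of \(M\), called \emph{free}, lie outside the lune.
\item[(b)] The characteristic numbers \(\lambda,\mu\) of \(L,M\) satisfy \(\lambda>1\) and \(\lambda\mu<1\).
\item[(c)] The saddle \(I\) is inside the loop, and one of its unstable separatrices, \(i\), winds onto the loop.
The saddle \(J\) is inside the lune, and one of its stable separatrices, \(j\), winds onto the lune in the reverse time.
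\item[(d)] The other unstable separatrix of \(I\), the other stable separatrix of \(J\), and the free separatrices of \(M\) are trapped.
\end{itemize}
\end{definition}
The polycycle ``tears of the heart'' has the same three connections, but there the free separatrices of \(M\) lie inside the bigon.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,mid/.style={postaction=decorate,decoration={markings,mark=at position .5 with {\arrow{>}}}}]
\useasboundingbox (-4.1,-1.3) rectangle (3.3,1.3);
\draw[mid] (0,0) .. controls (3.8,-3.2) and (3.8,3.2) .. (0,0);
\draw[mid] (0,0) .. controls (-1,1.1) and (-2,1.1) .. (-3,0);
\draw[mid] (-3,0) .. controls (-2,-1.1) and (-1,-1.1) .. (0,0);
\draw[mid] (-3,0)--(-3.8,.9);
\draw[mid] (-3.8,-.9)--(-3,0);
\fill (0,0) circle (1.4pt) node[above=3pt] {\(L\)};
\fill (-3,0) circle (1.4pt) node[left=3pt] {\(M\)};
\fill (1.7,0) circle (1.4pt) node[above] {\(I\)};
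\fill (-1.5,0) circle (1.4pt) node[above] {\(J\)};
\node at (3.1,0) {\(l\)};
\node at (-1.5,1.05) {\(a\)};
\node at (-1.5,-1.1) {\(b\)};
\end{tikzpicture}
\caption{Loop and lune. The separatrices of \(I\) and \(J\) are not shown.}\label{fig}
\end{figure}

\subsection{Splitting parameters and the invariant}\label{sec:inv}
For each edge \(e\in\{l,a,b\}\), fix a short cross-section \(\Gamma_e\) with a coordinate \(x\) that increases towards the interior of the loop or the lune.
After a perturbation, \(e\) splits into an unstable separatrix \(e^u\) and a stable separatrix~\(e^s\).
Let \(U_e\) and \(S_e\) be the coordinates of their first intersections with \(\Gamma_e\), counting from the saddles.
Put
\begin{equation}\label{eq:split}
\eps=S_l-U_l,\qquad \delta=U_a-S_a,\qquad \sigma=U_b-S_b,\qquad
\varphi=\frac{-\ln(\lambda\mu)}{\ln\lambda}.
\end{equation}
These are smooth functions of the perturbed field.

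\begin{definition}
The class \(\LL_n\) consists of the regular fields \(v\in\PP_n\) with a loop and lune such that the map \((\eps,\delta,\sigma,\varphi)\colon(\PP_n,v)\to\R^4\) has rank \(4\) at~\(v\).
\end{definition}
Another choice of the cross-sections multiplies \(\eps,\delta,\sigma\) by non-vanishing functions, so it does not affect the rank.
The explicit form of our result is the following.

\begin{theorem}\label{thm:main}
For each \(n\geq3\), the class \(\LL_n\) and the function \(\varphi\) given by~\eqref{eq:split} have all the properties listed in Theorem~\ref{thm:exist}.
\end{theorem}

\section{Proof of the Main Theorem modulo estimates and realization}\label{sec:proof}
\subsection{Plan of the proof}
When the loop and the lune are broken, \(i\) and \(j\) can form connections with~\(L\) that make many turns.
The numbers of turns are about \(\ln(-\ln\eps)/\ln\lambda\) and \(\ln(-\ln\delta)/(-\ln(\lambda\mu))\).
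In Section~\ref{sec:sync}, we find a subfamily on which \(\delta\) is comparable to \(\eps^\lambda\), so the ratio of these numbers tends to~\(\varphi\).
In Sections~\ref{sec:sync} and~\ref{sec:spark}, we describe this subfamily and these connections in topological terms.
In Section~\ref{sec:two}, we conclude that a weak equivalence changes each number of turns by a bounded amount.

The estimates are stated in Lemmas~\ref{lem:power} and~\ref{lem:count}, and proved in Section~\ref{sec:asym}.
The following lemma is proved in Section~\ref{sec:real}.
\begin{lemma}\label{lem:real}
For each \(n\geq 3\) and \(\varphi_0>0\), there exists \(v\in\LL_n\) with \(\varphi(v)=\varphi_0\).
\end{lemma}

\subsection{Unfolding of the polycycle}
Let \(\Delta(z,v)>0\) be a smooth function defined for small \(z>0\) and for \(v\in\PP_n\) close to a given field.
We call it \emph{power-like with exponent \(\Lambda(v)>0\)}, if
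\begin{equation}\label{eq:power}
\begin{gathered}
\frac{\Delta}{z^{\Lambda}}\ \text{ and }\ \frac{z\,\partial_z\Delta}{\Delta}\ \text{ extend to positive continuous functions on }\{z\geq0\},\\
\|\partial_v\Delta\|\leq C\Delta\,|\ln z|.
\end{gathered}
\end{equation}
We often omit the argument~\(v\).
\begin{lemma}\label{lem:power}
Take cross-sections to a stable and an unstable separatrix of a saddle with characteristic number \(\lambda(v)\).
On each of them, measure the distance from the separatrix into the sector between these separatrices.
Then the correspondence map is power-like with exponent \(\lambda\), and its inverse is power-like with exponent \(1/\lambda\).
A composition of power-like maps is power-like, and the exponents multiply.
\end{lemma}

\begin{lemma}\label{lem:persist}
Suppose that \(v_0\in\PP_n\) has a loop and lune.
Then so does every nearby \(v\in\PP_n\) that has exactly four saddles and satisfies \(\eps=\delta=\sigma=0\).
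\end{lemma}
\begin{proof}
Only the winding in (c) needs a proof.
The return map of the loop and the inverse return map of the lune are power-like with exponents greater than one.
Hence there is \(z_*>0\) such that both maps are less than \(z/2\) on \((0,z_*]\) for all nearby~\(v\).
For \(v_0\), the separatrices \(i\) and \(j\) meet the cross-sections at points of \((0,z_*)\), and this persists.
\end{proof}

In the rest of this section, \(v_0\in\LL_n\), and \(\UU\) is a small neighborhood of \(v_0\) in~\(\PP_n\).
We shrink \(\UU\) when necessary.
By (F2), there is a closed curve without contact \(C_I\) inside the loop that surrounds \(I\), and a similar curve \(C_J\) inside the lune.
All fields in \(\UU\) point outwards on \(C_I\) and inwards on~\(C_J\).

\subsection{The synchronizing subfamily}\label{sec:sync}
Let \(\eps>0\).
Then \(l^u\) comes back on the outer side of \(l^s\), passes by \(L\), and follows \(a^u\) on its outer side.
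It meets \(\Gamma_a\) at the point \(U_a-G(\eps,v)\), where \(G\) is power-like with exponent~\(\lambda\).
Put
\begin{equation}\label{eq:E}
\EE=\{v\in\UU\mid \eps>0,\ \sigma=0,\ \delta=G(\eps,v)\}.
\end{equation}
For \(v\in\EE\), the connections \(l^u=a^s\) and \(b^u=b^s\) form a bigon.

\begin{lemma}\label{lem:bigon}
Let \(\gamma\) be a bigon of \(v\in\UU\).
Then its vertices are \(L\) and \(M\), and one of the following holds.
\begin{enumerate}
\item \(\delta=\sigma=0\), \(\gamma\) is the lune, and it surrounds \(J\) but not \(I\).
\item \(v\in\EE\), \(\gamma\) is the bigon described above, and it surrounds \(I\) and \(J\).
\item \(\eps<0\), and \(\gamma\) surrounds \(I\) and \(J\).
\end{enumerate}
\end{lemma}
\begin{proof}
The curves \(C_I\) and \(C_J\) separate each of \(I,J\) from all the other saddles.
By (F1), the vertices of \(\gamma\) are \(L\) and~\(M\).

Let us follow \(\gamma\) from~\(M\).
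The free separatrix is trapped, so \(\gamma\) starts along \(b\).
After running close to an edge of the unperturbed polycycle, \(\gamma\) either visits the next saddle or passes by it.
In both cases, it then runs close to an unstable separatrix of this saddle.
If \(\UU\) is small, this description is valid for the first four steps.
By (F1), \(\gamma\) cannot run along the same edge twice.
It cannot run along the free unstable separatrix of \(M\) either, because it would cross a closed curve without contact.
So \(\gamma\) follows either the edges \(b,a\) or the edges \(b,l,a\), and then ends at~\(M\).

The first route gives case~(1).
On the second route, \(\gamma\) approaches \(L\) twice and visits it once.
If the visit comes first, then \(\sigma=0\), and \(l^u\) passes by \(L\) and coincides with~\(a^s\).
This is case~(2).
Otherwise \(b^u\) passes by \(L\), runs on the outer side of \(l^u\), and coincides with~\(l^s\).
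Then \(S_l<U_l\), which is case~(3).
In all cases, \(\gamma\) has the same winding numbers about \(I\) and \(J\) as its route.
\end{proof}

\begin{corollary}\label{cor:dist}
For \(v\in\UU\), the following are equivalent:
\textup{(i)} \(v\in\LL_n\);
\textup{(ii)} \(v\) has a bigon that surrounds exactly one saddle, and a separatrix loop at a vertex of this bigon;
\textup{(iii)} \(\eps=\delta=\sigma=0\).
\end{corollary}
\begin{proof}
Clearly, (i) implies (ii).
Regularity and the rank condition are open, so (iii) implies (i) by Lemma~\ref{lem:persist}.
Assume~(ii).
By Lemma~\ref{lem:bigon}, \(\delta=\sigma=0\).
Since the free separatrices are trapped, the loop is \(l^u=l^s\).
It meets \(\Gamma_l\) only once, hence \(\eps=0\).
\end{proof}
Thus \(\LL_n\) is a submanifold of codimension \(3\), and \(\varphi\) is a submersion on it.
The second property in Theorem~\ref{thm:exist} holds for the union \(\UU_n\) of the neighborhoods \(\UU\) of all points of~\(\LL_n\).

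\subsection{Sparkling connections}\label{sec:spark}
For \(v\in\EE\), both \(\eps\) and \(\delta\) are positive.
The separatrix \(l^s\) winds inside the broken loop in the reverse time, and \(a^u\) winds inside the broken lune.
We treat the two cases together, using Table~\ref{tab}.
\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
 & Loop, \(\nu=1\) & Lune, \(\nu=2\)\\\midrule
Direction of time & reverse & forward\\
Cross-section & \(\Gamma_l\) & \(\Gamma_a\)\\
Coordinate \(z\) & \(x-U_l\) & \(x-S_a\)\\
Splitting \(s\) & \(\eps\) & \(\delta\)\\
Exponent \(\Lambda\) & \(1/\lambda\) & \(\lambda\mu\)\\
Separatrix of \(L\) & \(l^s\) & \(a^u\)\\
Target separatrix & \(i\) & \(j\)\\
\bottomrule
\end{tabular}
\medskip
\caption{Common notation for the two series of connections}\label{tab}
\end{table}

In both cases, the return map is \(z\mapsto s+\Delta(z)\), where \(\Delta\) is power-like with exponent \(\Lambda<1\).
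The separatrix of \(L\) meets the cross-section at the points
\begin{equation}\label{eq:iter}
z_0=s,\qquad z_{k+1}=s+\Delta(z_k).
\end{equation}
Fix an intersection of the target separatrix of \(v_0\) with the cross-section, sufficiently close to the polycycle.
Let \(p(v)>0\) be its \(z\)-coordinate, continued smoothly to~\(\UU\).
We may assume that \(|s|<p\) on~\(\UU\).
Define the \emph{number of turns} and the set of \emph{sparkling connections} by
\[
N_\nu=\min\{k\mid z_k\geq p\},\qquad \Sp_\nu=\{v\in\EE\mid z_{N_\nu}=p\}.
\]
By (F1), \(v\in\Sp_1\) if and only if \(l^s=i\), and \(v\in\Sp_2\) if and only if \(a^u=j\).

An \emph{incoming spoke} of a bigon is a connection from a saddle surrounded by the bigon to one of its vertices.
An \emph{outgoing spoke} goes from a vertex to a surrounded saddle.
\begin{lemma}\label{lem:spoke}
The bigon of \(v\in\EE\) has an incoming spoke if and only if \(v\in\Sp_1\), and it has an outgoing spoke if and only if \(v\in\Sp_2\).
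If \(v\in\UU\) and \(\eps<0\), then no bigon of \(v\) has an incoming spoke.
\end{lemma}
\begin{proof}
No orbit leaves the disc bounded by \(C_J\), and one unstable separatrix of \(I\) is trapped.
So the only possible incoming spoke is~\(i\).
For \(v\in\EE\), the stable separatrices \(a^s,b^s\) belong to the bigon, and the free one is trapped.
Hence \(i\) is a spoke exactly when \(i=l^s\).
In the same way, an outgoing spoke exists exactly when \(j=a^u\).

Let \(\eps<0\), and take \(z_*>2p\) as in the proof of Lemma~\ref{lem:persist}.
In the coordinate \(x-S_l\), the forward return map takes \(z\in(0,z_*)\) to a point between \(|\eps|\) and \(|\eps|+z/2\).
So it maps \((0,z_*)\) into itself.
Thus \(i\) meets \(\Gamma_l\) infinitely many times, and it is not a connection.
\end{proof}

\subsection{Estimates on the numbers of turns}
Let \(V\) be a local family transverse to \(\LL_n\) at~\(v_0\).
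Choose coordinates \(\alpha=(\eps,\delta,\sigma,\eta)\) on its base, where \(\eta\) stands for the remaining parameters, if any.
We use the notation \(\EE,\Sp_\nu,N_\nu\) also for the corresponding objects in the base.

By~\eqref{eq:power}, the function \(G(\eps,v_\alpha)\) and its derivative in \(\delta\) tend to zero as \(\eps\to0+\).
By the Implicit Function Theorem, near the origin \(\EE\) is the graph \(\sigma=0\), \(\delta=g(\eps,\eta)\) of a smooth function defined for \(\eps>0\).
Differentiating~\eqref{eq:E}, we get
\[
\eps\,\partial_\eps g=\frac{\eps\,\partial_zG+O(\eps G|\ln\eps|)}{1+O(G|\ln\eps|)}.
\]
Therefore
\begin{equation}\label{eq:g}
\ln g=\lambda(v_\alpha)\ln\eps+O(1),\qquad C^{-1}\leq\frac{\eps\,\partial_\eps g}{g}\leq C.
\end{equation}
Let \(\EE_r\) be the part of this graph over \(\{0<\eps\leq r,\ |\eta|\leq r\}\).
It is connected.

\begin{lemma}\label{lem:count}
For small \(r\) and \(\nu=1,2\), the following holds.
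\begin{enumerate}
\item Uniformly on \(\EE_r\),
\[
N_1=\frac{\ln(-\ln\eps)}{\ln\lambda(v_\alpha)}+O(1),\qquad
N_2=\frac{\ln(-\ln\eps)}{-\ln\bigl(\lambda(v_\alpha)\mu(v_\alpha)\bigr)}+O(1).
\]
\item Each continuous path in \(\EE_r\) from \(\alpha\) to \(\alpha'\) passes through at least \(|N_\nu(\alpha)-N_\nu(\alpha')|\) distinct points of \(\Sp_\nu\).
\item The arc \(\eta=\mathrm{const}\) of \(\EE_r\) that joins \(\alpha\) to the set \(\{\eps=r\}\) contains at most \(N_\nu(\alpha)+1\) points of \(\Sp_\nu\).
\end{enumerate}
\end{lemma}

\subsection{Comparison of two equivalent families}\label{sec:two}
Let \(h\) be a weak equivalence between local families \(V,\tilde V\) transverse to~\(\LL_n\).
We mark the objects related to \(\tilde V\) by a tilde.

Let us show that \(h(\EE_r)\subset\tilde\EE\) for small~\(r\).
For \(\alpha\in\EE_r\), the field \(\tilde v_{h(\alpha)}\) has a bigon that surrounds two saddles.
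By Lemma~\ref{lem:bigon}, either \(h(\alpha)\in\tilde\EE\subset\{\tilde\eps>0\}\), or \(\tilde\eps(h(\alpha))<0\).
Since \(\EE_r\) is connected, the same alternative holds for all \(\alpha\in\EE_r\).
By Lemma~\ref{lem:count}(1,2), \(\EE_r\) contains a point of \(\Sp_1\).
At this point the second alternative is excluded by Lemma~\ref{lem:spoke}.

So \(h(\EE_r)\subset\tilde\EE\).
Using Lemma~\ref{lem:spoke} again, we see that a point \(\alpha\in\EE_r\) belongs to \(\Sp_\nu\) if and only if \(h(\alpha)\in\tilde\Sp_\nu\).

Take \(r\) so small that Lemma~\ref{lem:count} applies both to \(\EE_r\) and to a set \(\tilde\EE_{\tilde r}\supset h(\EE_r)\).
The set \(\EE_r\cap\{\eps=r\}\) is compact, hence \(\tilde N_\nu\) is bounded on its image by some constant~\(C\).
Given \(\alpha\in\EE_r\), consider the arc from Lemma~\ref{lem:count}(3).
Its image under \(h\) contains at most \(N_\nu(\alpha)+1\) points of~\(\tilde\Sp_\nu\).
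By Lemma~\ref{lem:count}(2),
\[
\tilde N_\nu(h(\alpha))-C\leq N_\nu(\alpha)+1.
\]
The same argument applies to \(h^{-1}\).
Hence \(\tilde N_\nu(h(\alpha))=N_\nu(\alpha)+O(1)\) as \(\alpha\to0\) in~\(\EE\).
All four numbers of turns tend to infinity, so Lemma~\ref{lem:count}(1) gives
\[
\varphi(v_0)=\lim\frac{N_1(\alpha)}{N_2(\alpha)}=\lim\frac{\tilde N_1(h(\alpha))}{\tilde N_2(h(\alpha))}=\varphi(\tilde v_0).
\]
This proves Theorem~\ref{thm:main} modulo Lemmas~\ref{lem:real}, \ref{lem:power} and~\ref{lem:count}.

\section{Asymptotics of the numbers of turns}\label{sec:asym}
\subsection{Correspondence maps: proof of Lemma~\ref{lem:power}}
Estimates of this kind are well known, see~\cite[Sec.~4]{IKS}.
We include a proof of the version we need.

The claim about compositions follows from the chain rule, and the claim about the inverse follows from the first claim applied to~\(-v\).
A smooth family of increasing diffeomorphisms that fix zero is power-like with exponent~\(1\).
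So we may place the cross-sections near the saddle.

Choose coordinates \((X,Y)\), smooth in \(v\), in which the local separatrices are the axes.
After a change of time and a rescaling, the field takes the form
\[
\dot X=X,\qquad \dot Y=-Y\bigl(\lambda+f(X,Y,v)\bigr),
\]
where \(f(0,0,v)=0\) and \(|f|\leq\lambda/2\) on the unit square.
The orbit of \((z,1)\) arrives at \((1,\Delta(z))\) at time \(T=-\ln z\), and satisfies \(Y(\tau)\leq e^{-\lambda\tau/2}\).
We have
\[
\ln\frac{\Delta(z)}{z^\lambda}=-\int_0^Tf\,d\tau
=-\int_z^1\frac{f(X,0)}{X}\,dX-\int_0^T\bigl(f(X,Y)-f(X,0)\bigr)\,d\tau .
\]
The last integrand is \(O(e^{-\lambda\tau/2})\).
By dominated convergence, the right-hand side extends continuously to \(z=0\).

Now consider \(\ln Y\) as a function of \(\ln X\).
Its derivative is \(-\lambda-f\), and it vanishes at \(\ln X=\ln z\).
The coefficient of the variational equation is \(-Y\partial_Yf=O(e^{-\lambda\tau/2})\).
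Hence
\[
\frac{z\,\partial_z\Delta}{\Delta}=\bigl(\lambda+f(z,1)\bigr)\exp\Bigl(-\int_0^TY\partial_Yf\,d\tau\Bigr)
\]
extends to a positive continuous function as well.
The variational equation in \(v\) has the same coefficient and a bounded free term, so \(\partial_v\ln\Delta=O(T)\).
This proves~\eqref{eq:power}.

\subsection{Iterates: proof of Lemma~\ref{lem:count}(1,2)}
We use the notation of Table~\ref{tab} and omit the index~\(\nu\).
On \(\UU\), the exponent \(\Lambda\) is bounded away from \(0\) and~\(1\).
Choose \(z_*<1\) so that~\eqref{eq:power} holds and \(\Delta(z)\geq2z\) on \((0,z_*]\).
As long as \(z_k\leq z_*\), the sequence~\eqref{eq:iter} satisfies
\begin{equation}\label{eq:step}
2z_k\leq\Delta(z_k)\leq z_{k+1}\leq2\Delta(z_k).
\end{equation}
Thus \(\ln z_{k+1}-\Lambda\ln z_k\) is bounded.
Summing a geometric series, we get
\[
|\ln z_k-\Lambda^k\ln s|\leq C_1,
\]
where \(C_1\) does not depend on \(k\), \(v\), or the choice of~\(p\).
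We choose \(p\) so small that \(p<z_*\) and \(|\ln p|\geq C_1+1\).
Since \(z_{N-1}<p\leq z_N\),
\[
\Lambda^{N-1}|\ln s|\geq1,\qquad \Lambda^N|\ln s|\leq|\ln p|+C_1.
\]
Hence
\begin{equation}\label{eq:N}
N=\frac{\ln(-\ln s)}{-\ln\Lambda}+O(1).
\end{equation}
By~\eqref{eq:g}, \(\ln(-\ln\delta)=\ln(-\ln\eps)+O(1)\) on~\(\EE_r\).
This proves~(1).

The function \(N\) is locally constant on \(\EE\setminus\Sp\).
Near a point of \(\Sp\) with \(N=k\), it equals \(k\) where \(z_k\geq p\), and by~\eqref{eq:step} it equals \(k+1\) where \(z_k<p\).
So a path that goes from \(\{N\leq k\}\) to \(\{N>k\}\) contains a point of \(\Sp\) with \(N=k\).
Different values of \(k\) give different points, which proves~(2).

\subsection{Monotonicity: proof of Lemma~\ref{lem:count}(3)}
By~\eqref{eq:g}, an arc \(\eta=\mathrm{const}\) can be parametrized by \(\eps\) or by~\(\delta\), and these parameters increase together.
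Since \(\lambda>1\), the derivative \(d\delta/d\eps\) is bounded.
The derivative \(d\eps/d\delta\) is \(O(\eps/\delta)=O(\delta^{\kappa-1})\), where \(\kappa=1/(2\lambda(v_0))\).
So in both cases
\[
\|dv/ds\|\leq Cs^{\kappa-1}.
\]

Put \(\rho_k=d\ln z_k/d\ln s\) along the arc, so that \(\rho_0=1\).
Differentiate~\eqref{eq:iter} and use~\eqref{eq:power}, \eqref{eq:step}, and \(|\ln z_k|\leq|\ln s|\).
We find constants \(c\in(0,\frac12]\) and \(C_2\) such that
\[
\rho_{k+1}\geq c\rho_k-C_2s^\kappa|\ln s|,\qquad\text{provided that }k<N\text{ and }\rho_k\geq0.
\]
Now we use an observation from~\cite[Sec.~5.2]{GK20}: with only \(O(\ln|\ln s|)\) iterates, a constant loss at each step costs only a power of~\(|\ln s|\).
Namely, \eqref{eq:N} implies \(c^N\geq|\ln s|^{-C_3}\) for small~\(s\).
By induction, for small \(s\) and all \(k\leq N\),
\[
\rho_k\geq c^k-2C_2s^\kappa|\ln s|\geq\tfrac12|\ln s|^{-C_3}.
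\]
On the other hand, \(d\ln p/d\ln s=O(s^\kappa)\).
Hence for small \(r\) the ratio \(z_N/p\) has a positive derivative at each point of \(\Sp\) on the arc.

Therefore, as \(s\) grows, \(N\) drops by one at each point of \(\Sp\), and is constant between these points.
Its values at these points are distinct integers between \(0\) and \(N(\alpha)\).
This proves~(3).

\section{Realization by polynomial vector fields}\label{sec:real}
In this section we prove Lemma~\ref{lem:real}.
We first construct a symmetric cubic field with two lunes, one attracting and one repelling.
Then we turn the attracting lune into a loop.
We use the classical Pontryagin--Melnikov formulas for perturbations of Hamiltonian fields, see~\cite[Secs.~4.5, 4.6]{GH}.

\subsection{A Li\'enard system}
For a small \(\beta>0\), put \(c=\frac54+\beta\) and
\[
W(y)=(y^2-1)^2-(c+y)^2=-(c+1+y-y^2)\bigl((y+\tfrac12)^2+\beta\bigr).
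\]
For \(\beta=0\), this polynomial has two simple roots \(\frac12\pm\sqrt{5/2}\) and a double root \(-\frac12\) between them.
So for small \(\beta>0\) it has three non-degenerate critical points \(y_-<y_0<y_+\).
The local maximum \(E_0=W(y_0)\) is negative and tends to zero with~\(\beta\).
The set \(\{W\leq0\}\) is an interval that contains \([-1,1]\) in its interior, and \(c+y>0\) on it.

Put \(K(y,u)=u^2+W(y)\).
The level \(K=E_0\) is a figure eight, and the level \(K=0\) is an oval around it.
Let \(m\) be the mean value of \(y\) over \(\{K\leq0\}\), and put
\[
F(E)=\iint_{K\leq E}(y-m)\,dy\,du .
\]
Write \(F(E_0)=F_-+F_+\), where \(F_-\) and \(F_+\) are the integrals over the lobes \(y<y_0\) and \(y>y_0\) of the figure eight.

\begin{lemma}\label{lem:F}
For small \(\beta>0\), we have \(F(0)=0\), \(F'(0)<0\), \(F>0\) on \([E_0,0)\), and \(F_-<0<F_+\).
\end{lemma}
\begin{proof}
For \(\beta=0\), the substitution \(w=y-\frac12\) gives
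\[
\iint_{K\leq0}(y-y_0)\,dy\,du=2\int_{w^2\leq5/2}(w+1)|w+1|\sqrt{\tfrac52-w^2}\,dw .
\]
This is positive, because \((w+1)|w+1|\) exceeds the odd function \(w|w|\).
So there is a small \(d>0\) such that \(m-y_0\geq2d\) for all small~\(\beta\).
In particular, \(F_-<0\).

For \(E\in(E_0,0]\), we have
\[
F'(E)=\int_{W<E}\frac{y-m}{\sqrt{E-W(y)}}\,dy .
\]
The endpoints of the interval of integration stay close to simple roots of \(W\), hence the contribution of \(|y-y_0|\geq d\) is bounded uniformly in \(E\) and~\(\beta\).
The remaining part is at most
\[
-d\int_{-d}^{d}\frac{dw}{\sqrt{|E_0|+Cw^2}},
\]
which tends to \(-\infty\) as \(\beta\to0\).
Thus \(F'<0\) on \((E_0,0]\) for small~\(\beta\).
Since \(F(0)=0\) by the choice of \(m\), the other claims follow.
\end{proof}

Fix such a \(\beta\), and consider the Li\'enard system
\[
Z_t\colon\qquad \dot y=u,\qquad \dot u=-\tfrac12W'(y)+t(y-m)u .
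\]
Its singular points are the saddle \((y_0,0)\) and the points \((y_\pm,0)\).
Its divergence is \(t(y-m)\), and along its orbits
\begin{equation}\label{eq:dK}
dK=2t(y-m)\,u\,dy .
\end{equation}

\begin{lemma}\label{lem:Lienard}
For small \(t>0\), the system \(Z_t\) has a hyperbolic attracting cycle \(\gamma_t\) that tends smoothly to the oval \(K=0\) as \(t\to0\).
One unstable separatrix of the saddle winds onto~\(\gamma_t\).
The other one is trapped by a closed curve without contact that lies inside~\(\gamma_t\).
\end{lemma}
\begin{proof}
Near the oval, one turn changes \(K\) by \(2tF(K)+O(t^2)\).
Since \(F(0)=0\) and \(F'(0)<0\), a fixed neighborhood of the oval contains exactly one cycle \(\gamma_t\), and it has the stated properties.

No other cycle inside \(\gamma_t\) surrounds both points \((y_\pm,0)\).
Indeed, \(u\,dy\geq0\) along a cycle, and \(\oint u\,dy\) is the enclosed area.
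By~\eqref{eq:dK}, the oscillation of \(K\) on the cycle is \(O(t)\).
So a sequence of such cycles with \(t\to0\) would have a subsequence that tends to a level \(K=E\in[E_0,0]\).
The integral of the divergence over the interior of a cycle vanishes, hence \(F(E)=0\).
Then \(E=0\), which contradicts the uniqueness of~\(\gamma_t\).

Consider the unstable separatrix that starts along the lobe \(y>y_0\).
By~\eqref{eq:dK}, it comes back to the saddle with \(K-E_0=2tF_++o(t)>0\).
An orbit with this energy can neither tend to the saddle nor cross the axis \(u=0\) near it.
So it continues along the other lobe, and comes back with \(K-E_0=2tF(E_0)+o(t)>0\).
Then it crosses the ray \(\{y=y_0,\ u>0\}\).
This arc and a segment of the ray bound a disc that contains \((y_\pm,0)\) and both local stable separatrices.
The orbit leaves this disc forever.
By the Poincar\'e--Bendixson theorem, it tends to a cycle around the disc, that is, to~\(\gamma_t\).

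The other unstable separatrix comes back with \(K-E_0=2tF_-+o(t)<0\).
Since \(K\geq E_0\) on the line \(y=y_0\), it makes its next turn in the half-plane \(y<y_0\), and loses energy again.
By (F2), it is trapped.
\end{proof}

\subsection{Folding along a double tangent}
The oval \(K=0\) is given by \(u^2=(c+y)^2-(y^2-1)^2\).
So the function \(u+c+y\) is non-negative on it, and vanishes exactly at two non-degenerate minima, with \(y=\pm1\).
For the function \(u+c'+k'y\), the Jacobian of the two minimal values with respect to \((c',k')\) at \((c,1)\) has the rows \((1,1)\) and \((1,-1)\).
By the Implicit Function Theorem, there are \(c_t\to c\) and \(k_t\to1\) such that \(u+c_t+k_ty\) is non-negative on \(\gamma_t\) and has exactly two zeros there, both non-degenerate minima.

Consider the fold \(\pi(x,y)=(y,u)\), where \(u=x^2-c_t-k_ty\), and the vector field
\begin{equation}\label{eq:w}
w_t\colon\qquad \dot x=-\tfrac12W'(y)+\bigl(t(y-m)+k_t\bigr)u,\qquad \dot y=2xu .
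\end{equation}
This field is cubic in \((x,y)\).
Since \(\dot u=2x\dot x-k_t\dot y\), the map \(\pi\) takes \(w_t\) to \(2xZ_t\).
Thus the half-plane \(x>0\) carries a copy of the interior of \(\gamma_t\), and the half-plane \(x<0\) carries a copy with the time reversed.

For \(t=0\), we get the Hamiltonian field
\[
w_0=\tfrac12(-H_y,H_x),\qquad H=x^4-2(c+y)x^2+(y^2-1)^2 .
\]
It has saddles \(L=(0,1)\) and \(M=(0,-1)\), a center at the origin, and two singular points over each singular point of~\(Z_0\).
Let \(I\) and \(J\) be the saddles over \((y_0,0)\) with \(x>0\) and \(x<0\), respectively.
All nine singular points are non-degenerate, and the cubic part of \(w_0\) is \((-2y^3,2x^3)\).
Hence all cubic fields close to \(w_0\) are regular and have exactly four saddles.

The level \(H=0\) contains four connections between \(L\) and~\(M\).
They bound a domain \(\Omega_+\ni I\), its mirror image \(\Omega_-\ni J\), and a domain \(\Omega_0\) between them that contains the origin.
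Denote the left outer, left inner, right inner and right outer connections by \(a\), \(b\), \(a'\) and \(b'\), respectively.
Then \(a,a'\) go from \(L\) to \(M\), and \(b,b'\) go from \(M\) to~\(L\).

For small \(t>0\), the two points of \(\pi^{-1}(\gamma_t)\) on the axis \(x=0\) are singular for \(w_t\), because \(Z_t\) is tangent to the line \(u+c_t+k_ty=0\) at their images.
So they are the saddles \(L,M\) of \(w_t\), and all four connections survive.
The divergence of \(w_t\) vanishes on the axis, hence \(\lambda=\mu=1\).
The return maps inside the right and the left lune have derivatives \(\rho\) and \(1/\rho\) at zero, where \(\rho<1\) is the multiplier of~\(\gamma_t\).

\subsection{Independence of the splitting parameters}
For \(e\in\{a,b,a',b'\}\), fix a cross-section \(\Gamma_e\) with a coordinate that increases towards the interior of \(\Omega_\pm\).
Put \(d_e=U_e-S_e\), in the notation of Section~\ref{sec:inv}.
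\begin{lemma}\label{lem:rank}
The map \(\Psi=(d_a,d_b,d_{a'},d_{b'},\ln\lambda,\ln\mu)\) is a submersion at \(w_0\in\PP_3\).
\end{lemma}
\begin{proof}
Take a cubic field \((P,Q)\) with divergence~\(D\).
Up to non-zero constant factors, the derivatives of the components of \(\Psi\) in this direction are the four integrals \(\int_e(P\,dy-Q\,dx)\) and the values \(D(L)\), \(D(M)\).
Suppose that
\[
\sum_e c_e\int_e(P\,dy-Q\,dx)+c_LD(L)+c_MD(M)=0
\]
for all \((P,Q)\).
Taking \((P,Q)=(1,0)\), we see that the chain \(\sum c_ee\) is a cycle.
So it is the boundary of a combination \(k_+\Omega_++k_-\Omega_-+k_0\Omega_0\).
By Green's formula,
\[
k_+\iint_{\Omega_+}D+k_-\iint_{\Omega_-}D+k_0\iint_{\Omega_0}D+c_LD(L)+c_MD(M)=0
\]
for all polynomials \(D\) of degree at most two.
The choice \(D=x\) gives \(k_+=k_-\).

The polynomials \(x^2\) and \(D_*=x^2+y^2-1\) are even in \(x\) and vanish at \(L\) and~\(M\).
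The integrals of \(x^2\) are positive.
For \(|y|<1\), the positive roots \(x_-<x_+\) of \(H(\cdot,y)\) satisfy \(x_-x_+=1-y^2\), so \(D_*=x^2-x_-x_+\).
Hence \(D_*<0\) on \(\Omega_0=\{|y|<1,\ |x|<x_-\}\), while
\[
\int_{x_-}^{x_+}D_*\,dx=\tfrac13(x_+-x_-)^3>0 .
\]
For \(|y|\geq1\) we have \(D_*\geq0\).
So the integrals of \(D_*\) over \(\Omega_+\) and \(\Omega_0\) have opposite signs.
The relations for \(x^2\) and \(D_*\) now imply \(k_\pm=k_0=0\).
Finally, \(D=1\) and \(D=y\) give \(c_L=c_M=0\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:real} for cubic fields}
Fix a small \(t>0\) such that \(\Psi\) is a submersion at \(w=w_t\).
We have \(\Psi(w)=0\).
Choose a six-dimensional submanifold of \(\PP_3\) through \(w\) on which \(\Psi\) is a chart.
We look for \(v\) in this submanifold.

\subsubsection*{Choice of the parameters}
Let \(\Delta_L\colon\Gamma_{b'}\to\Gamma_{a'}\) and \(\Delta_M\colon\Gamma_{a'}\to\Gamma_{b'}\) be the correspondence maps at the corners of the right lune, in the coordinates of Lemma~\ref{lem:power}.
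By~\eqref{eq:power},
\[
\partial_z\Delta_L=z^{\lambda-1}B_L(z,v),\qquad \partial_z\Delta_M=z^{\mu-1}B_M(z,v),
\]
where \(B_L,B_M\) are continuous up to \(z=0\), and \(B_L(0,w)B_M(0,w)=\rho\).
For \(d_a=d_b=0\), the return map inside the left lune is \(z^{\lambda\mu}A(z,v)\), where \(A\) is continuous and \(A(0,w)=1/\rho\).

Fix \(\rho'\in(\rho,1)\).
Choose \(z_*\in(0,1)\) and then a neighborhood of \(w\) so that for all \(v\) in this neighborhood, all \(z\in(0,z_*]\), and all small \(\theta\geq0\),
\begin{equation}\label{eq:rho}
B_L(z,v)\,B_M\bigl(\theta+\Delta_L(z),v\bigr)<\rho',\qquad A(z,v)>1/\rho'.
\end{equation}
By Lemma~\ref{lem:Lienard}, we may also assume that an unstable separatrix \(i\) of \(I\) meets \(\Gamma_{b'}\) at a point of \((0,z_*)\), a stable separatrix \(j\) of \(J\) meets the cross-section of the left lune at a point of \((0,z_*)\), and the other two separatrices of \(I,J\) mentioned in (d) are trapped.

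Take a small \(\theta>0\), then a much smaller \(\tau>0\), and put
\[
d_a=d_b=0,\qquad d_{a'}=\theta,\qquad \ln\lambda=\tau,\qquad \ln\mu=-(1+\varphi_0)\tau .
\]
We require that \(\theta^{\mu-1}\rho'<1\).
Condition (b) of Definition~\ref{def:LL} holds, and \(\varphi=\varphi_0\).
It remains to choose \(d_{b'}\).
The unstable separatrix of \(L\) that follows \(a'\) passes by \(M\) and continues along~\(b'\).
It forms a loop \(l\) when
\begin{equation}\label{eq:loop}
d_{b'}+\Delta_M(\theta,v)=0 .
\end{equation}
The left-hand side is positive for \(d_{b'}=0\), and negative for \(d_{b'}=-\sqrt\theta\).
We take a root between these values.
The loop surrounds \(I\) but not \(J\), the left lune surrounds \(J\) but not \(I\), and the free separatrices of \(M\) are \(a'^s\) and~\(b'^u\).
So (a) holds.

\subsubsection*{Winding separatrices}
By~\eqref{eq:loop}, the return map inside the loop is
\[
R(z)=\Delta_M\bigl(\theta+\Delta_L(z)\bigr)-\Delta_M(\theta).
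\]
Since \(\mu<1<\lambda\), the estimate~\eqref{eq:rho} gives \(0<R'(z)\leq\theta^{\mu-1}\rho'<1\) on \((0,z_*]\).
Also \(R(0+)=0\), hence \(i\) winds onto the loop.
Since \(\lambda\mu<1\), the return map of the lune is greater than \(z/\rho'\) on \((0,z_*]\).
Hence \(j\) winds onto the lune in the reverse time.
This proves~(c).

\subsubsection*{Free separatrices}
Since \(d_{b'}<0\), the separatrix \(b'^u\) runs on the outer side of the loop.
It passes by \(L\), follows \(a\) outside the lune, passes by \(M\), and returns to \(\Gamma_{b'}\) further outside.
The Jordan curve formed by this turn is disjoint from the polycycle and surrounds both \(I\) and~\(J\).
So it surrounds all four saddles, and \(b'^u\) is trapped by (F2).

Since \(d_{a'}>0\), the separatrix \(a'^s\) runs on the side of the loop that faces the origin.
In the reverse time, it passes by \(L\), follows \(b\), passes by \(M\), and returns to \(\Gamma_{a'}\) further from the loop.
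The resulting Jordan curve is disjoint from the polycycle and surrounds neither \(I\) nor~\(J\).
So it surrounds no saddles, and \(a'^s\) is trapped too.
This proves~(d).

\subsubsection*{Rank}
Near \(v\), we may take \(\delta=d_a\), \(\sigma=d_b\), and \(\eps=-d_{b'}-\Delta_M(d_{a'},\cdot)\).
In the chart \(\Psi\),
\[
\partial\eps/\partial d_{b'}=-1+O(\theta^\mu|\ln\theta|)\neq0 .
\]
Hence \(\eps,\delta,\sigma,\ln\lambda,\ln\mu\) have independent differentials.
So \((\eps,\delta,\sigma,\varphi)\) has rank \(4\), and \(v\in\LL_3\).

\subsection{Higher degrees}
Let \(n>3\), and take \(v\in\LL_3\) with \(\varphi(v)=\varphi_0\).
Let \(\zeta\) be the complex coordinate on \(\R^2=\mathbb C\).
We regard vector fields as complex-valued functions, and multiply them by \(q_s=1+s\zeta^{n-3}\).
By the rank condition and the Implicit Function Theorem, for small \(s>0\) there are cubic fields \(v_s\to v\) such that \(q_sv_s\in\PP_n\) satisfies \((\eps,\delta,\sigma,\varphi)=(0,0,0,\varphi_0)\) and the rank condition.

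The top homogeneous part of \(q_sv_s\) vanishes only at the origin.
The new singular points are the simple zeros of~\(q_s\).
At each of them, the linear part is the multiplication by a non-zero complex number, so its determinant is positive.
Hence \(q_sv_s\) is regular and has exactly four saddles.
By Lemma~\ref{lem:persist}, it belongs to \(\LL_n\).
Lemma~\ref{lem:real} is proved, and so is Theorem~\ref{thm:main}.

\section{Corollaries and an open problem}\label{sec:cor}
\subsection{Non-local families}
\begin{corollary}
For each \(n\geq3\), there is a non-empty open set of \(3\)-parameter families of degree \(n\) none of which is weakly structurally stable.
The weak classification of these families has a numerical invariant that takes all positive values.
\end{corollary}
\begin{proof}
We pass from local to non-local families as in~\cite[Sec.~2.2.2]{GKS}.
Consider the families with values in \(\UU_n\) that meet \(\LL_n\) at exactly one parameter value, which is interior, and are transverse to \(\LL_n\) there.
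They form an open set.
By Theorem~\ref{thm:exist}, a weak equivalence of two such families matches these parameter values and preserves the value of~\(\varphi\).
Since \(\varphi\) is a submersion, this value can be changed by an arbitrarily small translation of the family in~\(\PP_n\).
\end{proof}

\subsection{The family of all vector fields of a given degree}
The space \(\PP_n\) is itself a family, parametrized by the coefficients.
Its germ at any point of \(\LL_n\) is transverse to~\(\LL_n\).
So Theorem~\ref{thm:exist} gives the following.
\begin{corollary}
For each \(n\geq3\), the family \(\PP_n\) has a continuum of pairwise weakly non-equivalent germs.
In particular, it has no countable stratification such that the germs at all points of each stratum are weakly equivalent.
\end{corollary}

\subsection{Quadratic vector fields}
The connections of Section~\ref{sec:spark} meet a fixed cross-section arbitrarily many times.
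The classical method of contacts with a straight line, see~\cite{Cop}, shows that this requires degree at least three.
\begin{proposition}\label{prop:quadratic}
A saddle connection of a field \(v\in\PP_2\) meets each straight segment without contact at most three times.
\end{proposition}
\begin{proof}
Suppose that \(p_0,\dots,p_3\) are successive intersections.
For \(k=1,2,3\), let \(\gamma_k\) be the Jordan curve formed by the arc from \(p_{k-1}\) to \(p_k\) and the segment between these points.
It separates the initial saddle from the final one.
The components \(A_k\) of \(\R^2\setminus\gamma_k\) that contain the initial saddle satisfy \(A_1\subset A_2\subset A_3\), and lie on the same side of the oriented curves~\(\gamma_k\).
Reversing the time if necessary, we may assume that \(A_2\) is bounded.

The index of \(v\) along \(\gamma_1\) is \(1\), so \(A_1\) contains, besides the initial saddle \(S\), another singular point~\(S'\).
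The arc from \(p_0\) to \(p_2\), closed up by a straight segment, winds twice around each of \(S,S'\), in the same direction.
Consider the two rays of the line \(SS'\) complementary to \([S,S']\), and fix a normal to this line.
The intersection numbers of our closed curve with these rays are \(2\) and~\(-2\).

The normal component of \(v\) on the line is a polynomial of degree at most two that vanishes at \(S\) and~\(S'\).
So it is either zero or has the same sign on both rays.
Hence the contributions of the arc to the two intersection numbers cannot have opposite signs.
The contribution of the straight segment to each of them is at most one in absolute value.
This is a contradiction.
\end{proof}
The proposition does not exclude invariants of another origin, so the following question remains open.
\begin{problem}
Is the set of germs of the family \(\PP_2\), up to the weak equivalence, at most countable?
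\end{problem}

\end{document}
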